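# On the Complexity of Asynchronous Team Semantics with Boolean Negation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear temporal logic (LTL) with team semantics specifies properties of collections of traces. If time advances synchronously and Boolean negation is available, then model checking and satisfiability are equivalent to third-order arithmetic. For the two asynchronous semantics, lax and strict, decidability has been known only for fragments that restrict negation.

We prove that both problems are decidable for the full logic under both semantics, and that they are complete for TOWER(poly). The lower bound already holds for the left-downward closed fragment, for which only PSPACE-hardness was known. We also show that the known normal form of that fragment does not extend to the full lax logic, which can compare infinite suffixes of different traces.

## 1 Introduction

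Linear temporal logic (LTL) describes the executions of a system one at a time. Many requirements, notably in information flow security, instead constrain the set of all executions. These are the *hyperproperties* of Clarkson and Schneider [3]. HyperLTL [2] expresses them by quantifying over traces. *Team semantics*, brought to LTL by Krebs et al. [11], keeps the syntax of LTL and evaluates a formula on a collection of traces, called a team. Disjunction splits the team. The temporal operators advance its members either in lockstep (*synchronous* semantics) or each at its own pace (*asynchronous* semantics).

Adding the Boolean negation ${\sim}$ makes the usual atoms of dependence, independence and inclusion definable. In the synchronous case the price is high: Lück [13] proved that model checking and satisfiability become equivalent to third-order arithmetic. His proof treats a team as the value of a set variable, and splitting together with negation as a quantifier. Much weaker synchronous logics are undecidable as well [18], and positive results concern fragments [1, 18]. Other approaches to asynchrony are also undecidable, namely team logics with time evaluation functions [8] and asynchronous HyperLTL, whose model checking problem is equivalent to second-order arithmetic [16].

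Kontinen, Sandström and Virtema [10] gave asynchronous team semantics its present form. They corrected the original definition, obtaining the *strict* semantics on multisets, and introduced the *lax* semantics on sets. For the lax logic they studied the *left-downward closed* fragment, in which ${\sim}$ may occur neither under $\mathsf G$ nor on the left of $\mathsf U$. Its formulas are equivalent to Boolean combinations of LTL-formulas. This places model checking in TOWER(poly), while their lower bound is PSPACE. It remained open whether this upper bound is tight and whether the normal form extends to all formulas. To our knowledge, decidability of the full logic has been open under both semantics.

**Contributions.** We write $\mathsf{LTL}({\sim})$ for asynchronous team LTL with unrestricted Boolean negation, and we determine its complexity.

**Theorem 1.1.** *Under both lax and strict semantics, model checking and satisfiability of $\mathsf{LTL}({\sim})$ are TOWER(poly)-complete. Hardness already holds for left-downward closed formulas.*

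A *counting statement* says that at least $m$ members of the team satisfy a given LTL-formula. The two semantics differ in whether such statements suffice.

**Theorem 1.2.** *Under strict semantics, $\mathsf{LTL}({\sim})$ defines exactly the Boolean combinations of counting statements. Under lax semantics, it defines a property that is no such combination. It also defines a downward closed property that is not a Boolean combination of LTL-formulas.*

We follow the method of [13], applied to a different structure. Synchronous operators compare positions on different traces, which yields arithmetic. Lax operators only see whether traces share a suffix. Section 3 shows that they do see this. In Section 4 we translate the lax logic into monadic second-order logic (MSO) over the shift on infinite words. The obstacle is the until operator, which quantifies over functions from traces to sets of positions; we replace each such function by three sets of traces. Section 5 proves that the monadic theory of the shift is decidable.

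Sections 6 and 7 contain the lower bounds. From [13] we take the subteam quantifiers, the use of one tagged gadget per variable, and the strategy of forcing a full team to pass from model checking to satisfiability. The recursive comparison of nested objects by team connectives is modeled on Lück's work on modal team logic [12].

## 2 Preliminaries

**Computational complexity.** Let $\exp_0(n)=n$ and $\exp_{k+1}(n)=2^{\exp_k(n)}$. The class TOWER(poly) [12] contains the problems decidable in time $\exp_{p(n)}(1)$ for some polynomial $p$. Reductions are polynomial-time many-one reductions.

**Words.** A non-empty word is *primitive* if it is not a proper power. The words $uv$ and $vu$ are *conjugate*, and conjugation preserves primitivity. Two words commute iff they are powers of a common word. The theorem of Fine and Wilf [6] implies that a word of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

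**Automata.** We use the theorems of Büchi and Rabin [15, 17]. An MSO-sentence about infinite words translates into a Büchi automaton. One about labeled full trees of finite arity translates into a nondeterministic parity tree automaton. For quantifier rank $q$, this takes time $\exp_{O(q+1)}$ in the length of the sentence, the alphabet size and the arity. Emptiness of these automata is decidable in exponential time.

**Traces.** The set $\mathsf{AP}$ of propositions is finite and part of the input; Section 5.4 treats infinite $\mathsf{AP}$. Let $\Gamma=\wp\mathsf{AP}$. A *trace* is a word $t\in\Gamma^\omega$, and $t^j$ denotes its suffix $t(j)t(j+1)\cdots$. A trace is *aperiodic* if it is not ultimately periodic. A *Kripke structure* $\mathcal K=(W,R,\eta,r)$ has a finite set $W$ of states, a serial relation $R$, a labeling $\eta\colon W\to\Gamma$ and a root $r$. The traces of the paths from $r$ form the set $T(\mathcal K)$.

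### 2.1 Asynchronous team semantics

The formulas of $\mathsf{LTL}({\sim})$ are
$$\varphi::=p\mid\neg p\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\varphi\sqcup\varphi\mid{\sim}\varphi\mid\mathsf X\varphi\mid\mathsf G\varphi\mid\varphi\,\mathsf U\,\varphi ,$$
where $\sqcup$ is Boolean disjunction. We put $\top:=p\lor\neg p$ and $\mathsf F\varphi:=\top\,\mathsf U\,\varphi$. An *LTL-formula* contains neither ${\sim}$ nor $\sqcup$.

We recall the lax semantics of [10]. A *team* is a set $T$ of traces. A *jump* on $T$ is a function $f$ that assigns a non-empty set $f(t)\subseteq\mathbb N$ to each $t\in T$. Let
$$T[f]:=\{t^j\mid t\in T,\ j\in f(t)\},\qquad T_f:=\{t\in T\mid f(t)\ne\{0\}\}.$$
We write $g<f$ if $g$ is a jump on $T_f$ such that, for all $t\in T_f$, we have $\min g(t)\le\min f(t)$ and every element of $g(t)$ is smaller than $\sup f(t)$. Here the supremum may be $\infty$.

A literal holds in $T$ if it holds at position $0$ of every member. The connectives $\land,\sqcup,{\sim}$ are Boolean. The remaining clauses are:

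- $T\vDash\varphi\lor\psi$ iff $T=T_1\cup T_2$ for some $T_1\vDash\varphi$ and $T_2\vDash\psi$.
- $T\vDash\mathsf X\varphi$ iff $\{t^1\mid t\in T\}\vDash\varphi$.
- $T\vDash\mathsf G\varphi$ iff $T[f]\vDash\varphi$ for all jumps $f$.
- $T\vDash\varphi\,\mathsf U\,\psi$ iff there is a jump $f$ with $T[f]\vDash\psi$ such that $T_f=\emptyset$ or $T_f[g]\vDash\varphi$ for all $g<f$.

Under *strict* semantics, a team is an indexed family $(t_i)_{i\in I}$. Splitting partitions the index set, every jump assigns a single position to each index, and members with equal suffixes stay distinct. The clauses are otherwise the same.

*Model checking* asks whether $T(\mathcal K)\vDash\varphi$. In the strict case, a trace may be counted once, or once per path; our results hold for either convention. *Satisfiability* asks whether some non-empty team satisfies $\varphi$.

### 2.2 Quantifying over subteams

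Under both semantics, an LTL-formula $\alpha$ is *flat*: a team satisfies it iff every member does classically [10]. Let $\bar\alpha$ be an LTL-formula for its classical negation, and let $T_\alpha$ consist of the members of $T$ that satisfy $\alpha$. Following [13], define
$$\mathsf E\alpha:={\sim}\bar\alpha,\qquad \alpha\hookrightarrow\psi:=\bar\alpha\lor(\alpha\land\psi),\qquad \exists^1_\alpha\psi:=\alpha\lor\big(\mathsf E\alpha\land{\sim}(\alpha\lor(\mathsf E\alpha\land{\sim}\psi))\big).$$
The first formula says that $T_\alpha\neq\emptyset$, and the second that $T_\alpha\vDash\psi$.

**Lemma 2.1.** *Under both semantics, $T\vDash\exists^1_\alpha\psi$ iff $T_{\bar\alpha}\cup\{t\}\vDash\psi$ for some member $t$ of $T_\alpha$.*

*Proof.* A formula $\alpha\lor\chi$ says that $T_{\bar\alpha}\cup S\vDash\chi$ for some $S\subseteq T_\alpha$. So $\exists^1_\alpha\psi$ asks for a non-empty $S\subseteq T_\alpha$ such that $T_{\bar\alpha}\cup S'\vDash\psi$ for all non-empty $S'\subseteq S$. If some $S$ works, then so does each of its singletons. ∎

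## 3 Comparing Suffixes in Lax Semantics

A lax jump can send one trace to several positions. One might therefore expect that a single trace can imitate two similar ones, as happens in the left-downward closed fragment. We show that this fails in general.

Call a trace *marked* if $s$ holds exactly at position $0$, $p$ exactly at position $1$, and $q$ exactly at position $2$. Let
$$\delta:=(\mathsf Es)\,\mathsf U\,(\neg s\land\mathsf Ep\land\mathsf Eq).$$

**Lemma 3.1.** *A set $T$ of marked traces satisfies $\delta$ iff $|T|\ge2$.*

*Proof.* If $|T|\ge2$, let $f(t)=\{1\}$ for one member $t$, and let $f$ be $\{2\}$ on all others. Then $T[f]$ satisfies the right argument. Every $g<f$ has $g(t)=\{0\}$, so $T_f[g]\vDash\mathsf Es$.

The empty team fails $\delta$. If $T=\{t\}$, the right argument forces $0\notin f(t)$ and $1,2\in f(t)$. Then $g(t)=\{1\}$ satisfies $g<f$, but $\{t^1\}\nvDash\mathsf Es$. ∎

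**Proposition 3.2.** *The two claims of Theorem 1.2 about lax semantics hold.*

*Proof.* Let $r$ be a fourth proposition, and let $t_v:=\{s\}\{p\}\{q\}v$ for $v\in\{\emptyset,\{r\}\}^\omega$. Given finitely many LTL-formulas, there are $v\ne v'$ such that $t_v$ and $t_{v'}$ agree on all of them, and so do the traces $\emptyset t_v$ and $\emptyset t_{v'}$.

The formula $\mathsf F(s\land{\sim}\delta)$ holds in $\{t_v,\emptyset t_v\}$ and fails in $\{t_v,\emptyset t_{v'}\}$. These teams satisfy the same counting statements about the given formulas.

Let the LTL-formula $\beta$ define the marked traces. Then $\beta\land{\sim}\delta$ defines the teams of at most one trace, all of whose members are marked. This property is downward closed. It separates $\{t_v\}$ from $\{t_v,t_{v'}\}$, which agree on the given formulas. ∎

A decision procedure for the lax logic must therefore keep track of which traces merge.

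## 4 From LTL(∼) to Classical Logic

### 4.1 The lax case

The *shift structure* is $\mathfrak S:=(\Gamma^\omega,\sigma,(P_p)_{p\in\mathsf{AP}})$, where $\sigma(t)=t^1$ and $P_p=\{t\mid p\in t(0)\}$. Teams are its subsets.

Write $t\to_C y$ if there is $n\ge0$ with $y=t^n$ and $t^j\in C$ for all $j<n$. This is MSO-definable: $y$ belongs to every set $Z$ with $t\in Z$ and $\sigma(Z\cap C)\subseteq Z$. Write $t\to y$ if $y$ is a suffix of $t$, and $-S$ for the complement of $S$. If $t$ has a suffix in $S$, then exactly one $y\in S$ satisfies $t\to_{-S}y$. We call it $\mathrm{first}(t)$.

We want to describe a jump by three sets. The set $S$ is its result. The set $P$ contains the traces that go beyond their first suffix in $S$. The set $C$ covers the suffixes passed on the way.

**Definition 4.1.** A *plan* for $T$ is a triple $(S,P,C)$ of teams with $P\subseteq T$ such that:

1. Every $t\in T$ has a suffix in $S$, and every $y\notin S$ with $t\to_{-S}y$ is in $C$.
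2. For every $t\in P$, we have $\mathrm{first}(t)\in C$ and $\sigma(\mathrm{first}(t))\to_C s$ for some $s\in S$.
3. Every $s\in S$ equals $\mathrm{first}(t)$ for some $t\in T$, or satisfies $t\to_C s$ for some $t\in P$.

For $t\in P$ let $B_t:=\{y\mid t\to_{-S}y\}$, and for $t\in T\setminus P$ let $B_t:=\{y\notin S\mid t\to_{-S}y\}$. Put
$$T^\circ:=P\cup(T\setminus S),\qquad \mathcal D:=\{D\subseteq C\mid D\cap B_t\ne\emptyset\text{ for all }t\in T^\circ\}.$$

**Lemma 4.2.** *$T\vDash\varphi\,\mathsf U\,\psi$ iff there is a plan for $T$ with $S\vDash\psi$ such that $T^\circ=\emptyset$ or every $D\in\mathcal D$ satisfies $\varphi$.*

*Proof.* We first describe the teams $T_f[g]$. For a jump $f$, let $m_t=\min f(t)$ and $M_t=\sup f(t)$, and put
$$B^f_t:=\{t^j\mid j\le m_t,\ j<M_t\},\qquad C^f:=\{t^j\mid t\in T,\ j<M_t\}.$$
Let $\mathcal D^f$ consist of the subsets of $C^f$ that meet $B^f_t$ for all $t\in T_f$. Then
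$$\{T_f[g]\mid g<f\}=\mathcal D^f.$$
The inclusion from left to right follows from the definition of $g<f$. Conversely, $D\in\mathcal D^f$ equals $T_f[g]$ for $g(t):=\{j<M_t\mid t^j\in D\}$, and $g<f$.

In both directions below, $e(t)$ is the least $j$ with $t^j\in S$. Thus $t\to_{-S}y$ iff $y=t^j$ for some $j\le e(t)$.

"⇒": Let $f$ witness the until formula, and let $S:=T[f]$. Then $e(t)\le m_t$. Put $P:=\{t\in T\mid M_t>e(t)\}$ and $C:=C^f$. Note that $f(t)=\{e(t)\}$ for $t\notin P$.

Condition 1 holds since $e(t)\le M_t$. For condition 2, choose $n\in f(t)$ with $n>e(t)$. Then $t^n\in S$, and $t^j\in C$ for all $j<n$. For condition 3, let $s=t^n$ with $n\in f(t)$. If $t\notin P$, then $s=\mathrm{first}(t)$, and otherwise $t\to_C s$.

We have $T^\circ=\{t\mid M_t>0\}=T_f$. Moreover $B_t\subseteq B_t^f$: for $t\in P$ because $e(t)\le m_t$ and $e(t)<M_t$, and for $t\notin P$ because $e(t)=m_t=M_t$. Hence $\mathcal D\subseteq\mathcal D^f$, and the plan is as required.

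"⇐": Given a plan, define
$$f(t):=\begin{cases}\{e(t)\}&\text{if }t\notin P,\\ \{n\mid t^n\in S\text{ and }t^j\in C\text{ for all }j<n\}&\text{if }t\in P.\end{cases}$$
By condition 1, $\min f(t)=e(t)$ for all $t$. By condition 2, $f(t)$ has a second element if $t\in P$. By condition 3, $T[f]=S$. It follows that $T_f=T^\circ$ and $B_t^f=B_t$. Also $C^f\subseteq C$, by condition 1 and the definition of $f$. Hence $\mathcal D^f\subseteq\mathcal D$, and $f$ witnesses the until formula. ∎

We now translate $\varphi$ into an MSO-formula $\rho_T(\varphi)$ with a free set variable $T$. Literals become $T\subseteq P_p$ and $T\cap P_p=\emptyset$, and Boolean connectives are kept. Further,
$$\begin{aligned}
\rho_T(\varphi\lor\psi)&:=\exists S\,\exists S'\,\big(T=S\cup S'\land\rho_S(\varphi)\land\rho_{S'}(\psi)\big),\\
\rho_T(\mathsf X\varphi)&:=\exists S\,\big(S=\sigma(T)\land\rho_S(\varphi)\big),\\
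\rho_T(\mathsf G\varphi)&:=\forall S\,\big((\forall t{\in}T\,\exists s{\in}S\ t\to s)\land(\forall s{\in}S\,\exists t{\in}T\ t\to s)\ \Rightarrow\ \rho_S(\varphi)\big).
\end{aligned}$$
The premise in the last line says that $S=T[f]$ for some jump $f$; take $f(t)=\{j\mid t^j\in S\}$. The formula $\rho_T(\varphi\,\mathsf U\,\psi)$ is the condition of Lemma 4.2, which is in MSO and uses each of $\varphi$ and $\psi$ once. By induction, $T\vDash\varphi$ iff $\mathfrak S\vDash\rho_T(\varphi)$.

The set $T(\mathcal K)$ is definable too. A trace belongs to it iff there are sets $(Z_w)_{w\in W}$ such that the trace is in $Z_r$, and every $z\in Z_w$ has first letter $\eta(w)$ and satisfies $\sigma(z)\in Z_{w'}$ for some $(w,w')\in R$. For one direction, let $Z_w$ be the set of traces from $w$. For the other, choose successor states one at a time.

Quantifying $T$ existentially, with the condition $T=T(\mathcal K)$ or $T\neq\emptyset$, gives:

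**Theorem 4.3.** *Lax model checking and lax satisfiability are reducible to the monadic theory of $\mathfrak S$, with $\mathsf{AP}$ part of the input.*

### 4.2 The strict case

Here the members of a team never interact. For a trace $t$, let $A(t)$ be the structure on $\mathbb N\cup\{\bot\}$ with the following relations, where arithmetic conditions apply to numbers only:

- $\mathrm{Zero}(x)$: $x=0$.
- $\mathrm{Lit}_\ell(x)$, for each literal $\ell$: $x=\bot$ or $t^x\vDash\ell$.
- $\mathrm{Split}(x,y,z)$: $(y,z)$ is $(x,\bot)$ or $(\bot,x)$.
- $\mathrm{Next}(x,y)$: $x=y=\bot$ or $y=x+1$.
- $\mathrm{Later}(x,y)$: $x=y=\bot$ or $x\le y$.
- $\mathrm{Before}(x,y,z)$: either $x=y$ and $z=\bot$, or $x\le z<y$.

This structure is first-order interpretable in the word $t$, uniformly in $t$.

Given a team $(t_i)_{i\in I}$, an element $x$ of the direct product $\prod_iA(t_i)$ represents the team of suffixes $t_i^{x(i)}$ with $x(i)\ne\bot$. The semantic clauses become first-order formulas $\rho_x$ about the product. Literals, $\lor$, $\mathsf X$ and $\mathsf G$ use Lit, Split, Next and Later, respectively, and
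$$\rho_x(\varphi\,\mathsf U\,\psi):=\exists y\,\Big(\mathrm{Later}(x,y)\land\rho_y(\psi)\land\big(x=y\lor\forall z\,(\mathrm{Before}(x,y,z)\Rightarrow\rho_z(\varphi))\big)\Big).$$
Induction on $\varphi$ yields:

**Lemma 4.4.** *Under strict semantics, $(t_i)_{i\in I}\vDash\varphi$ iff $\prod_iA(t_i)\vDash\exists x\,(\mathrm{Zero}(x)\land\rho_x(\varphi))$.*

## 5 Counting Components

### 5.1 Direct products

Both upper bounds use the following form of the Feferman–Vaught theorem [5]. We include the proof for the sake of the time bound. For a tuple $\bar a$ in a product $\prod_iA_i$, let $\#\vartheta(\bar a)$ be the number of indices $i$ with $A_i\vDash\vartheta(\bar a(i))$.

**Lemma 5.1.** *Every first-order formula $\theta(\bar x)$ of quantifier rank $q$ is equivalent, on all direct products, to a Boolean combination of statements $\#\vartheta(\bar x)\ge m$. The formulas $\vartheta$ have rank at most $q$, and the combination is computable in time $\exp_{O(q+1)}(|\theta|)$.*

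*Proof.* An atomic formula holds iff no factor falsifies it. Boolean connectives are immediate.

Suppose that we have a combination for $\theta(\bar x,y)$, with all thresholds at most $N\geq1$. By forming Boolean combinations of the formulas in it, we obtain $\vartheta_1,\dots,\vartheta_r$ such that every tuple satisfies exactly one of them, and such that the truth of $\theta$ depends only on the numbers $\min(N,\#\vartheta_j)$.

For non-empty $J\subseteq\{1,\dots,r\}$, let $\tau_J(\bar x)$ say that $J$ is the set of those $j$ for which $\exists y\,\vartheta_j$ holds. Choosing $y$ amounts to distributing, for each $J$, the indices that satisfy $\tau_J$ among the elements of $J$. Suppose there are at least $rN$ such indices. Then the possible distributions, truncated at $N$, are exactly the vectors in $\{0,\dots,N\}^J$ that have an entry $N$.

Hence the truth of $\exists y\,\theta$ depends only on the numbers $\min(rN,\#\tau_J)$, and we can list the combinations that make it true. Each level of quantifiers costs a bounded number of exponentials. ∎

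### 5.2 The strict case

By Lemmas 4.4 and 5.1, every formula is strictly equivalent to a Boolean combination of statements "at least $m$ members satisfy $\vartheta$", where $\vartheta$ is a first-order sentence about words. Such sentences are expressible in LTL [7]. Conversely, the $m$-fold split $\mathsf E\alpha\lor\dots\lor\mathsf E\alpha$ says that at least $m$ members satisfy $\alpha$. Together with Proposition 3.2, this proves Theorem 1.2.

For the algorithms, we translate the sentences $\vartheta$ directly into Büchi automata. The traces (or paths) of $\mathcal K$ that satisfy $\vartheta$ form an $\omega$-regular language. It has at least $m$ elements iff an automaton that reads $m$ pairwise distinct words of it in parallel is non-empty. This decides model checking.

For satisfiability, refine the sentences into a partition of all traces and determine the non-empty classes. Each of them can occur with any multiplicity, so it suffices to try all multiplicities up to the largest threshold. Both algorithms run in time $\exp_{\mathrm{poly}(n)}(1)$.

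**Theorem 5.2.** *Strict model checking and strict satisfiability are in TOWER(poly).*

### 5.3 The monadic theory of the shift

Two traces lie in the same connected component of $\mathfrak S$ iff they have a common suffix. So every component is countable. The components of ultimately periodic traces correspond bijectively to the conjugacy classes of primitive words. All other components consist of aperiodic traces.

MSO over $\mathfrak S$ is first-order logic over its power set, with the relations $X\subseteq Y$, $\sigma(X)\subseteq Y$ and $X\subseteq P_p$. This power set structure is the direct product of those of the components. By Lemma 5.1, it therefore suffices to count the components that satisfy a given MSO-sentence $\vartheta$.

Let $w\in\Gamma^+\cup\Gamma^\omega$. If $w$ is finite, we read its positions modulo $|w|$. We define a structure $G(w)$, consisting of a cycle or ray labeled by $w$ with trees attached. Its nodes are the pairs $(x,i)$ of a word $x\in\Gamma^*$ and a position $i$, where $x$ does not end in $w(i-1)$. This condition is void if $w$ is infinite and $i=0$.

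- The node $(\varepsilon,i)$ has label $w(i)$ and is mapped to $(\varepsilon,i+1)$.
- The node $(\gamma x,i)$ has label $\gamma$ and is mapped to $(x,i)$.

**Lemma 5.3.** *Let $t=w^\omega$ with $w$ primitive, or let $t=w$ be aperiodic. Then $G(w)$ is isomorphic to the component of $t$.*

*Proof.* The map $(x,i)\mapsto xt^i$ preserves labels and commutes with the shift. In both cases, the suffixes $t^i$ at the positions $i$ of $w$ are pairwise distinct. Hence $\gamma t^i$ is a suffix of $t$ iff $i$ has a predecessor and $\gamma=w(i-1)$. It follows that $(x,i)$ is a node iff $x$ is the shortest prefix of $xt^i$ whose removal leaves a suffix of $t$. Every trace in the component has exactly one such decomposition. ∎

**Lemma 5.4.** *From $\vartheta$ one can compute a deterministic finite automaton for $L_{\mathrm{fin}}=\{w\in\Gamma^+\mid G(w)\vDash\vartheta\}$ and a Büchi automaton for $L_{\mathrm{inf}}=\{w\in\Gamma^\omega\mid G(w)\vDash\vartheta\}$.*

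*Proof.* In the full tree $(\Gamma\cup\{+\})^*$, label the node $+^i$ with $w(i)$ for each position $i$, and leave all other nodes blank. Represent $(x,i)$ by $+^i$ followed by the reversal of $x$. The domain, labels and function of $G(w)$ are then MSO-definable by formulas that do not depend on $w$. For finite $w$, the last labeled node is mapped to the root. Rabin's theorem gives a parity automaton that accepts this tree iff $G(w)\vDash\vartheta$.

Compute the set $Q$ of states from which the blank tree is accepted. Keep only the transitions whose successor states in all directions from $\Gamma$ belong to $Q$. This leaves a word automaton running in direction $+$. With the parity condition it accepts $L_{\mathrm{inf}}$, and with $Q$ as its final states it accepts $L_{\mathrm{fin}}$ among the non-empty words. Standard conversions finish the proof. ∎

**Lemma 5.5.** *The number of aperiodic components that satisfy $\vartheta$ is zero or infinite, and the Büchi automaton determines which in polynomial time.*

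*Proof.* Check whether some reachable accepting state has two loops with distinct labels of equal length. This is a reachability test in the square of the automaton.

If there is such a state, then $L_{\mathrm{inf}}$ is uncountable. Components are countable, and only countably many traces are ultimately periodic. So infinitely many aperiodic components satisfy $\vartheta$.

Otherwise, any two loop labels $u,v$ at a reachable accepting state satisfy $uv=vu$. They are then all powers of one word, so every accepted word is ultimately periodic. ∎

For the periodic components we must count primitive words in a regular language. Decision procedures of this kind are due to Ito et al. [9]. We prove the version that we need.

**Lemma 5.6.** *Given a deterministic automaton with $m$ states, one can compute in exponential time the number, possibly infinite, of conjugacy classes of primitive words that meet its language $L$.*

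*Proof.* Call $(x,y,z)$ a *pump* if $y\ne\varepsilon$, the words $x$ and $xy$ lead to the same state, $xz\in L$, and $y$ does not commute with $v:=zx$.

A pump yields infinitely many classes. Indeed, $xy^jz\in L$ is conjugate to $y^jv$. Suppose that $j|y|\ge|v|+2|y|$ and $y^jv=u^k$ with $k\ge2$. Then $y^j$ has the periods $|y|$ and $|u|$, and its length is at least $|y|+|u|$. By Fine and Wilf, $y$ and $u$ are powers of a common word. Then so is $v$, a contradiction. Hence $xy^jz$ is primitive for all large $j$.

Conversely, let $w\in L$ be primitive and longer than $m$. Write $w=xyz$ with $|xy|\le m$, where $y\neq\varepsilon$ labels a loop. Then $z\ne\varepsilon$. If $y$ commuted with $zx$, the conjugate $yzx$ of $w$ would be a proper power. So $(x,y,z)$ is a pump.

The words $z'$ for which $z'x$ commutes with $y$ are those for which $z'x$ is a power of the primitive root of $y$. They are recognized by a deterministic automaton with at most $m+1$ states. By the product construction, we can thus choose the pump with $|z|\le m(m+1)$.

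We search for a pump of this size. If there is none, then all primitive words in $L$ have length at most $m$, and we enumerate them. ∎

By Lemma 5.3, the last two lemmas count all components that satisfy $\vartheta$. For an input sentence of length $n$, the sentences $\vartheta$ have rank $O(n)$ and length $\exp_{O(n)}(n)$. The interpretation in Lemma 5.4 adds a constant to the rank. The automata are therefore computed in time $\exp_{O(n)}(n)$, and counting adds one exponential. With Theorem 4.3 we obtain:

**Theorem 5.7.** *The monadic theory of $\mathfrak S$ is in TOWER(poly). Hence so are lax model checking and lax satisfiability.*

Dependence, independence and inclusion atoms over LTL-formulas are Boolean combinations of formulas $\mathsf E\alpha$. Adding them therefore preserves decidability under both semantics.

### 5.4 Infinitely many propositions

By Lemma 3.1, propositions that do not occur in a formula can affect its lax truth. Lax satisfiability over an infinite set $\mathsf{AP}$ thus needs its own argument. The other three problems are unaffected, as long as Kripke structures have finite labels.

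We use the Shelah–Stupp theorem (see [19]): if a relational structure $M$ has a decidable monadic theory, then so does the tree $M^*$ with the child relation and with the relations of $M$ copied to every set of siblings.

**Proposition 5.8.** *Lax satisfiability is decidable also for countably infinite $\mathsf{AP}$.*

*Proof.* Let $\Phi$ be the set of propositions in the formula, and keep only their predicates in $\mathfrak S$. The translation of Section 4.1 remains correct. For a non-empty finite or infinite word $w$ over $\wp\Phi$, let $H(w)$ be the cycle or ray labeled by $w$, with a copy of the tree $\Gamma^*$ rooted at each of its nodes and directed towards it.

Every node of $\mathfrak S$ has $|\Gamma|$ predecessors with each $\Phi$-label. So every component is isomorphic to some $H(w)$. Conversely, each $H(w)$ occurs infinitely often, since unused propositions can make $w$ primitive or aperiodic in infinitely many inequivalent ways. By Lemma 5.1, it suffices to decide whether some $H(w)$ satisfies $\vartheta$.

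Up to isomorphism, the structures $H(w)$ arise as follows. Take the subtree of $\Gamma^*$ at a child of the root, with edges directed upwards. Choose a finite or infinite branch from its top, reverse the edges of that branch, and close it into a cycle if it is finite. Our question is thus an MSO-sentence about $\Gamma^*$. The base structure $\Gamma$ has only finitely many unary predicates, and each combination of them is realized infinitely often. Its monadic theory is decidable, so the Shelah–Stupp theorem applies. ∎

## 6 From Finite Set Theory to Model Checking

All arguments in this section and the next work for both semantics.

Let $V_0=\emptyset$ and $V_{k+1}=\wp V_k$. We regard $V_{n+1}$ as a structure with $\in$, $=$ and unary predicates $R_0,\dots,R_n$, where $R_k$ denotes $V_{k+1}$. The following lemma is a variant of a result of Meyer [14].

**Lemma 6.1.** *Given $n$ in unary and a first-order sentence $\theta$, it is TOWER(poly)-hard to decide whether $V_{n+1}\vDash\theta$.*

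*Proof.* Fix a machine with running time $\exp_{p(|w|)}(1)$. Given $w$, choose $k$ polynomial in $|w|$ such that $|V_{k+1}|=\exp_k(1)$ exceeds both $|w|$ and the running time. As in Fagin's theorem [4], acceptance is expressed by an existential second-order sentence of polynomial size about the bare set $V_{k+1}$. It quantifies a linear order and binary relations that describe the computation table, and it spells out $w$ in the first row.

Kuratowski pairs of elements of $V_{k+1}$ lie in $V_{k+3}$, so binary relations lie in $V_{k+4}$. Take $n=k+3$. Restrict the first-order quantifiers to $R_k$, turn the relation variables into ordinary variables, and replace $Z(a,b)$ by the usual formula for $(a,b)\in Z$. ∎

### 6.1 Representing sets in traces

We use propositions $o_k$ and $c_k$, for $0\le k\le n$, as opening and closing brackets. A *code of level $k$* is a word $o_ku_1\cdots u_rc_k$. Its *children* $u_1,\dots,u_r$ are codes of level $k-1$, where $r\ge0$, and $r=0$ if $k=0$. The *value* of a code is the set of the values of its children. The values of the codes of level $k$ are exactly the elements of $V_{k+1}$.

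For each variable $x$ we add a proposition $x$, called its *tag*. An *$x$-trace* spells a code of level $n$ followed by $\mathsf{end}^\omega$, and carries the tag $x$, and no other tag, at every position. Any further propositions are ignored.

A *coding team* is a team in which every member is an $x$-trace for some variable $x$. The *range* of $x$ is the set of values of its $x$-traces. The team is *full* if every range is $V_{n+1}$.

The structure $\mathcal K$ has a root with empty label and one gadget for each variable $x$. The states of the gadget are $o_k$, $c_k$ and $\mathsf{end}$, each labeled by its name and by $x$. The root has an edge to $o_n$ in every gadget, and the other edges are
$$o_k\to c_k,\quad o_k\to o_{k-1}\ (k>0),\quad c_k\to o_k,\ c_k\to c_{k+1}\ (k<n),\quad c_n\to\mathsf{end},\quad \mathsf{end}\to\mathsf{end}.$$
By induction on $k$, the paths from $o_k$ to the first occurrence of $c_k$ spell exactly the codes of level $k$. After deleting their first letter, the traces of $\mathcal K$ that reach $\mathsf{end}$ therefore form a full coding team.

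### 6.2 Comparing values

Fix distinct variables $x$ and $y$. Consider teams $\{t,u\}$, where $t$ is a suffix of an $x$-trace and $u$ is a suffix of a $y$-trace. Define
$$\langle k,l\rangle\psi:=\big((x\land\neg c_k)\sqcup(y\land\neg c_l)\big)\ \mathsf U\ \exists^1_x\exists^1_y\psi .$$

**Lemma 6.2.** *$\{t,u\}\vDash\langle k,l\rangle\psi$ iff one of the following holds for some $j\ge0$:*

- *$\{t^j,u\}\vDash\psi$, and $c_k$ does not occur in $t$ before position $j$;*
- *$\{t,u^j\}\vDash\psi$, and $c_l$ does not occur in $u$ before position $j$.*

*Proof.* For "⇐", use the jump with values $\{j\}$ and $\{0\}$.

For "⇒", let $f$ be a witness on $T=\{t,u\}$. The set $T_f$ cannot contain both traces. Otherwise the jump $g$ with constant value $\{0\}$ would yield $\{t,u\}$, which satisfies neither Boolean disjunct. By symmetry, assume $f(u)=\{0\}$.

For every $i<\sup f(t)$, some $g<f$ has $i\in g(t)$: take $\{0,i\}$ in the lax case and $\{i\}$ in the strict case. The resulting team has the tag $x$, so it must satisfy $\neg c_k$. Finally, by Lemma 2.1, $\{t^j,u\}\vDash\psi$ for some $j\in f(t)$. ∎

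Let $\mathrm{at}_{k,l}:=(x\land o_k)\lor(y\land o_l)$, where $o_{-1}$ stands for $p\land\neg p$. Put $\mathrm{eq}_{k,l}:=\top$ if an index is negative, and otherwise
$$\mathrm{eq}_{k,l}:={\sim}\langle k,l\rangle\Big((\mathrm{at}_{k-1,l}\sqcup\mathrm{at}_{k,l-1})\land{\sim}\langle k,l\rangle(\mathrm{at}_{k-1,l-1}\land\mathrm{eq}_{k-1,l-1})\Big).$$
There is only one recursive occurrence, so this formula has polynomial size.

**Lemma 6.3.** *If $t$ begins with a code of level $k$ and $u$ with a code of level $l$, then $\{t,u\}\vDash\mathrm{eq}_{k,l}$ iff these codes have the same value.*

*Proof.* We use induction on $k$ and Lemma 6.2. The outer moves that satisfy $\mathrm{at}_{k-1,l}\sqcup\mathrm{at}_{k,l-1}$ are exactly those that take one trace to the beginning of one of its children. To reach $\mathrm{at}_{k-1,l-1}$, the inner move must then take the other trace to one of its children. Since only one trace moves at a time, the first stays in place.

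So the formula says that every child of either code has a child of the other code with the same value. This includes the cases $k=0$ and $l=0$, where a code has no children. ∎

### 6.3 Translating first-order formulas

We may assume that $n\ge1$, that no variable is quantified again within its own scope, and that the atoms $x=x$ and $x\in x$ have been replaced by truth constants. Define
$$\begin{aligned}
\pi(x=y)&:=(x\lor y)\hookrightarrow\mathrm{eq}_{n,n},\\
\pi(x\in y)&:=(x\lor y)\hookrightarrow\langle n,n\rangle(\mathrm{at}_{n,n-1}\land\mathrm{eq}_{n,n-1}),\\
\pi(R_kx)&:=x\hookrightarrow\mathsf G\neg o_{n-k-1}\quad(k<n),\qquad \pi(R_nx):=\top,\\
\pi(\theta\land\theta')&:=\pi(\theta)\land\pi(\theta'),\qquad \pi(\neg\theta):={\sim}\pi(\theta),\qquad \pi(\exists x\,\theta):=\exists^1_x\pi(\theta).
\end{aligned}$$

**Lemma 6.4.** *Let $T$ be a coding team with exactly one $x$-trace for each free variable $x$ of $\theta$. Then $T\vDash\pi(\theta)$ iff $\theta$ is true when the free variables take the values of these traces and each quantified variable runs through its range in $T$.*

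*Proof.* We use induction on $\theta$. The atoms $x=y$ and $x\in y$ are covered by Lemmas 6.2 and 6.3. A code of level $n$ has its value in $V_{k+1}$ iff it contains no bracket of level $n-k-1$, which covers $R_k$. By Lemma 2.1, the quantifier $\exists^1_x$ selects one $x$-trace and leaves the ranges of all other variables unchanged. ∎

Consequently,
$$V_{n+1}\vDash\theta\quad\Longleftrightarrow\quad T(\mathcal K)\vDash\mathsf X\big(\mathsf F\,\mathsf{end}\hookrightarrow\pi(\theta)\big).$$
The structure and the formula are computable in polynomial time. Negation ${\sim}$ occurs neither under $\mathsf G$ nor on the left of $\mathsf U$. With Lemma 6.1, this proves:

**Theorem 6.5.** *Model checking of left-downward closed formulas is TOWER(poly)-hard under both semantics.*

## 7 From Model Checking to Satisfiability

It remains to enforce a full coding team by a formula.

For a state $v$ of $\mathcal K$, let $\lambda_v$ be the conjunction of literals that describes its label. Distinct states have distinct labels. Let $v_x$ be the state $o_n$ in the gadget of $x$. By flatness, the coding teams are exactly the models of
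$$\chi:=\Big(\bigvee_x\lambda_{v_x}\Big)\land\mathsf F\,\mathsf{end}\land\mathsf G\bigvee_{(v,v')\in R}(\lambda_v\land\mathsf X\lambda_{v'}).$$

Add four variables $a,b,z,w$, with their gadgets. Let $\xi$ be the conjunction of the following first-order sentences:

1. $\forall x\,\exists y\ x=y$, for all distinct variables $x,y$;
2. $\exists z\,R_0z$;
3. $\forall a\,\forall b\,\big(R_ka\land R_{k-1}b\Rightarrow\exists z\,(R_kz\land\forall w\,(w\in z\Leftrightarrow w\in a\lor w=b))\big)$, for $1\le k\le n$.

**Lemma 7.1.** *A coding team satisfies $\pi(\xi)$ iff it is full.*

*Proof.* The sentence $\xi$ is true in $V_{n+1}$, so full teams satisfy $\pi(\xi)$ by Lemma 6.4.

Conversely, by the first group of sentences, all variables have the same range $U\subseteq V_{n+1}$. The second sentence gives $V_1\subseteq U$. Suppose that $V_k\subseteq U$ with $1\le k\le n$. Then every element of a set in $V_{k+1}$ belongs to $U$. The innermost condition of the third sentence therefore says that $z=a\cup\{b\}$. So $U\cap V_{k+1}$ contains $\emptyset$ and is closed under adjoining elements of $V_k$. Hence $V_{k+1}\subseteq U$, and by induction $U=V_{n+1}$. ∎

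Thus $V_{n+1}\vDash\theta$ iff the left-downward closed formula $\chi\land\pi(\xi)\land\pi(\theta)$ is satisfiable.

**Theorem 7.2.** *Satisfiability of left-downward closed formulas is TOWER(poly)-hard under both semantics.*

Theorems 5.2, 5.7, 6.5 and 7.2 together prove Theorem 1.1.

## 8 Conclusion

Asynchronous team LTL remains decidable under unrestricted Boolean negation, and its model checking and satisfiability problems are TOWER(poly)-complete under both lax and strict semantics. As in the synchronous case [13], splitting and negation act as set quantifiers. The difference lies in the structure they range over. Strict semantics treats the traces independently and can only count them. Lax semantics also detects common suffixes, but this stays within the decidable monadic theory of the shift.

Some questions remain. Our upper bound applies to the strict logic with only Boolean disjunction or dependence atoms, but our lower bound uses ${\sim}$, so the exact complexity of model checking these fragments is not settled. We have not treated the earliest asynchronous semantics [11], which combines sets of traces with single-valued jumps, nor satisfiability by teams of the form $T(\mathcal K)$. It would also be interesting to know which MSO-definable properties of the shift the lax logic can express.
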